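\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\m}{\mathrm{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fe}{\mathfrak{e}}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Dirichlet $L$-values as exact Mahler measures]{All but finitely many derivatives of real Dirichlet $L$-functions at negative trivial zeros are Mahler measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\chi$ be a real primitive Dirichlet character and $d$ a positive integer with $L(\chi,-d)=0$. We prove that, apart from finitely many pairs $(\chi,d)$, the number $|L'(\chi,-d)|$ is equal to the Mahler measure of a polynomial with integer coefficients in $d+7$ variables. Any prescribed positive rational factor may also be inserted. Thus the unspecified factor in Chinburg's problem can be removed at the price of six additional variables. The proof uses a polynomial of degree less than $2k$ in a parameter $s$ whose Mahler measure near $s=1$ is a constant minus $k(k-1)\log|s|$.
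\end{abstract}

\maketitle

\section{Introduction}

The (logarithmic) Mahler measure of a non-zero rational function $P$ in $n$ variables is the mean value
\[
\m(P)=\frac1{(2\pi)^n}\int_{[0,2\pi]^n}\log|P(e^{i\theta_1},\dots,e^{i\theta_n})|\,d\theta_1\cdots d\theta_n
\]
of $\log|P|$ on the unit torus $\T^n$. Its connection with $L$-functions goes back to two formulae of Smyth \cite{B1,S1},
\begin{equation}\label{eq:smyth}
\m(1+x+y)=L'(\chi_{-3},-1),\qquad \m(1+x+y+z)=-14\,\zeta'(-2).
\end{equation}
Deninger \cite{De} interpreted such identities through regulators, and Boyd \cite{B2} found many more numerically. For polynomials with arbitrarily many variables, Lal\'in \cite{La} obtained formulae involving $\zeta(s)$ and $L(\chi_{-4},s)$. Nair \cite{Na} showed that the Mahler measures of
\[
y+\prod_{j=1}^n\frac{z_j+e^{2\pi i/3}}{z_j+1}
\]
are rational combinations of the numbers $\zeta'(-2l)$ and $L'(\chi_{-3},1-2l)$, and asked whether higher conductors can be reached.

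The underlying problem was posed by Chinburg \cite{Ch}. Given an odd quadratic character $\chi$ and an odd integer $d\ge1$, is there an integer polynomial in $d+1$ variables whose Mahler measure is a non-zero rational multiple of $L'(\chi,-d)$? For a long time this was known only in scattered cases (see \cite{Ray,BRV} and the introduction of \cite{GT1}). The strongest general result that we know of is the following.

\begin{thm*}[Guo and Tao \cite{GT1,GT2}]
Let $\chi$ be an odd primitive quadratic character and let $d\ge1$ be odd. Some non-zero rational multiple of $L'(\chi,-d)$ is the Mahler measure of a rational function over $\Q$ in $d+1$ variables. If $d\ge3$, there are an integer $A>0$ and $P\in\Z[x_1,\dots,x_{d+1}]$ with $\m(P)=A\,|L'(\chi,-d)|$.
\end{thm*}

Here $A$ depends on $\chi$ and $d$. It comes from a separation argument for convex cones, and no bound for it is given. Integer polynomials for $d=1$ are left open there. The first formula in \eqref{eq:smyth}, on the other hand, has no rational factor at all. The aim of this article is to show that such an exact formula exists for almost every $L$-value. We count the trivial character, for which $L(\chi,s)=\zeta(s)$, among the real primitive characters.

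\begin{thm}\label{thm:main}
Let $r$ be a positive rational number. Consider the pairs $(\chi,d)$ in which $\chi$ is a real primitive Dirichlet character and $d\ge1$ is an integer with $L(\chi,-d)=0$. For all but finitely many of them there is a polynomial $P\in\Z[x_1,\dots,x_{d+7}]$ such that
\[
\m(P)=r\,|L'(\chi,-d)|.
\]
\end{thm}

Taking $r=1$, we see that $L'(\chi_{-f},-1)$ is the Mahler measure of an integer polynomial in eight variables for every large fundamental discriminant $-f$. Likewise each of the numbers $|\zeta'(-2l)|$ and $|L'(\chi_{-3},1-2l)|$ in Nair's formulae is a Mahler measure by itself once $l$ is large.

\begin{cor}\label{cor:main}
\textup{(a)} There is an absolute constant $A_0$ such that, for every pair $(\chi,d)$ as above and every integer $A\ge A_0$, the number $A|L'(\chi,-d)|$ is the Mahler measure of an integer polynomial in $d+7$ variables.

\textup{(b)} For all but finitely many imaginary quadratic fields, the volume of the Bianchi orbifold is $\pi\,\m(P)$ for some $P\in\Z[x_1,\dots,x_8]$.
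\end{cor}

We now describe the method. If $\chi$ has conductor $f$, then $L'(\chi,-d)$ is roughly $d!f^d$ times an integral of the logarithm of a rational function over half of a torus. Jensen's formula turns such an integral into a Mahler measure plus unwanted terms coming from denominators. These terms are normally larger than the integral. We show that for a large multiple of the integral they can be made to grow more slowly than the multiple, and that they can then be cancelled exactly. The basic construction is given in Section~\ref{sec:closed}. It is applied to integrals over half of the torus in Section~\ref{sec:integrals}, and to $L$-values in Section~\ref{sec:compute}.

Several ingredients have precedents. Guo and Tao \cite{GT1} use the function $W$ of Section~\ref{sec:compute}, fix signs in Jensen's formula with a dominating factor, and isolate one conjugate by weak approximation. They order Mahler measures and compare them with a fixed unit in \cite{GT2}. The factorization in Lemma~\ref{lem:closed} is that of Helson and Lowdenslager \cite{HL}. The functions $n_J$ and $\phi$ of Section~\ref{sec:integrals} are modelled on Newman's approximation of $|x|$ \cite{Ne}, and our treatment of algebraic branches by normalization follows Artin and Mazur \cite[Section 8.4]{BCR}.

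\section{Polynomials without zeros on the torus}\label{sec:closed}

Fix $r$, and let $b$ be $64$ times its denominator. Throughout, $A\ll B$ means $|A|\le C^dB$, where $C$ depends only on $r$.

From now on, a \emph{polynomial} is a Laurent polynomial over $\Z[i]$. Let $\LL$ be the set of Mahler measures of non-zero polynomials in $d+7$ variables. It contains $0$ and is closed under addition. We write
\[
a\succeq a'\quad\text{when}\quad a-a'\in\LL .
\]
Multiplying a polynomial by the one with conjugate coefficients, and by a monomial, we see that every element of $2\LL$ is the measure of an element of $\Z[x_1,\dots,x_{d+7}]$. Our goal is therefore $\frac r2|L'(\chi,-d)|\in\LL$.

Let $H\ge1$ be an integer. A polynomial $B$ has \emph{size} at most $H$ if its exponents have absolute value at most $H$ and $\bigl|\log|B|\bigr|\le H$ on the torus. A rational function has size at most $H$ if it is a quotient of two such polynomials. On the torus, $|B|^2$ is again a polynomial. So if the rational function is positive there, we may take its numerator and denominator to be positive, at the cost of doubling $H$.

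\subsection{An auxiliary polynomial}

\begin{lem}\label{lem:aux}
There is an absolute integer constant $C_0$ with the following property. Let $k\ge2$ and $\Lambda=C_0k^2$. There is $\Pi_k\in\Z[s,z_1,z_2]$, of degree at most $2k-1$ in $s$, such that $\Pi_k(1,z)$ has size $O(k^4)$ and $\cG_0(s,z)=\Pi_k(s,z)/\Pi_k(1,z)$ satisfies
\begin{align*}
1+|\cG_0(s,z)-1|&\le(1+e^{\Lambda/2}|s-1|)^{2k-1}&&(s\in\C,\ z\in\T^2),\\
\m(\cG_0(s,\cdot))&=-k(k-1)\log|s|&&(|s-1|\le e^{-\Lambda}).
\end{align*}
\end{lem}

\begin{proof}
For a large integer $a$, put
\[
\xi(t)=t\prod_{j=1}^{k-1}\frac{(t-a^{4j-1})^2}{a^4(t-a^{4j-3})^2}.
\]
As $a\to\infty$, the function $\xi(a^{2j}t)$, for $0\le j\le2k-2$, tends to $t$ if $j$ is even and to $1/t$ if $j$ is odd. The convergence is uniform in $j$, $k$ and $1/20\le|t|\le20$, because the errors in the factors decrease geometrically. Fix $a$ large, independently of $k$.

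Since $\xi$ has degree $2k-1$, the set $\cC=\{|\xi|=1\}$ consists of $2k-1$ Jordan curves close to the circles $|t|=a^{2j}$. Let $\cC_+$ be the union of the $k$ curves with $j$ even. On them $\arg\xi$ increases counterclockwise. Write $\xi(10t)=g_1(t)/g_0(t)$ with the displayed numerator and denominator. Then $|g_1/g_0|>5$ on $\cC_+$ and $|g_1/g_0|<1/5$ on the rest of $\cC$. Also $1\le|g_0|,|g_1|\le e^{O(k^2)}$ on $\cC$.

Let $\ell\in\Q[t]$ be the Lagrange polynomial equal to $0$ at the $k$ distinct zeros of $\xi$ and to $1$ at its $k-1$ distinct finite poles. It has a common denominator $c\le e^{O(k^3)}$, and $|\ell(t)|\le e^{O(k^2)}$ for $|t|\le a^{4k}$. Define
\[
\Pi_k(s,z_1,z_2)=\prod_{\xi(t)=z_1}c\,\Bigl(g_1(t)\bigl(1+(s-1)\ell(t)\bigr)-z_2g_0(t)\Bigr).
\]
The equation $\xi(t)=z_1$ is monic over $\Z[z_1]$, so $\Pi_k$ has integer coefficients. The bound for the size of $\Pi_k(1,z)$ follows from the estimates above. For $z\in\T^2$, the quotient $\cG_0$ is a product of $2k-1$ factors $1+(s-1)\ell g_1/(g_1-z_2g_0)$, which gives the inequality.

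Finally let $|s-1|\le e^{-\Lambda}$. By Jensen's formula in $z_2$,
\[
\m(\cG_0(s,\cdot))=\operatorname{Re}\frac1{2\pi i}\int_{\cC_+}\log\bigl(1+(s-1)\ell(t)\bigr)\frac{d\xi}{\xi}.
\]
The logarithm is holomorphic for $|t|\le a^{4k}$. It vanishes at the zeros of $\xi$ and equals $\log s$ at the poles. The double pole $a^{4j-3}$ lies inside $k-j$ of the curves of $\cC_+$. The residue theorem gives $-2\sum_{j=1}^{k-1}(k-j)\log|s|$, as claimed.
\end{proof}

We shall apply the construction twice. Put $K=k^2(k-1)^2$, $\Delta=(2k-1)^2$ and
\[
\cG(s,z)=\cG_0\bigl(\cG_0(s,z_1,z_2),z_3,z_4\bigr)=\cP(s,z)/\cP(1,z),
\]
where $\cP=\Pi_k(1,z_1,z_2)^{2k-1}\Pi_k(\cG_0,z_3,z_4)$. The polynomial $\cP$ has degree at most $\Delta$ in $s$, and $\cP(1,z)$ has size $O(k^5)$. For $z\in\T^4$ and $C_0$ large, the lemma and the convexity of $v\mapsto(1+v)^{2k-1}-1$ give
\begin{gather}
1+|\cG(s,z)-1|\le(1+e^{\Lambda}|s-1|)^{\Delta}\qquad(s\in\C),\label{eq:G1}\\
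|\cG(s,z)-1|\le\tfrac12,\quad \m(\cG(s,\cdot))=K\log|s|\qquad(|s-1|\le e^{-2\Lambda}).\label{eq:G2}
\end{gather}
The point is that $K$ is much larger than $\Delta$. For $k=1$ we put $K=\Delta=1$, $\Lambda=C_0$ and $\cP=\cG=s$, so that the same statements hold.

\subsection{Subtracting a Mahler measure}

Let $\omega_0=\m(6\,\Pi_2(1,z))$.

\begin{lem}\label{lem:closed}
Let $R$ be a rational function of size at most $H$.

\textup{(a)} If $R$ has at most $d+5$ variables, then $T\omega_0\pm\m(R)\succeq0$ for some integer $T\ll H$.

\textup{(b)} If $R$ has at most $d+3$ variables and $k\ge1$, there are integers $p$ and $T\ll k^2H+k^6$ with $T\omega_0\pm\bigl(2K\m(R)-p\log2\bigr)\succeq0$.
\end{lem}

\begin{proof}
We may assume that $R=B$ is a polynomial. The function $\psi=\log|B|^2$ extends holomorphically, with $\psi\ll H$, to a neighbourhood of the torus of width $\rho$, where $\log(1/\rho)\ll H$. Let $\psi_+$ be the part of its Fourier series with lexicographically positive frequencies, and put $O=e^{\psi_+}$. Then $|B|^2=e^{2\m(B)}|O|^2$. Hence $\bigl|\log|O|\bigr|\le2H$. By the decay of the Fourier coefficients, $O$ has a Lipschitz constant $e^{T}$ with $T\ll H$.

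Let $0<\delta<1/2$. Take a Fej\'er mean of $O$ and round its non-constant coefficients. This gives a trigonometric polynomial $O'$ with $|O'/O-1|\le\delta/10$ and with denominator $2^l$, where $l\ll H+\log(1/\delta)$. The function $O'/O-1$ has only positive frequencies. So $\log(O'/O)$ has mean zero, and $\m(O')=0$.

Let $c\in\Z[1/2]$ satisfy $|ce^{-2\m(B)}-1|\le\delta/10$. Clearing denominators by a power of $2$, we obtain polynomials
\[
A'=2^{l'}|B|^2,\qquad B'=2^{l'}c\,|O'|^2
\]
with $|(A'/B')^{\pm1}-1|\le\delta$ on the torus and $\m(B')=\log(2^{l'}c)$.

(a) Take $k=2$ and $\delta=e^{-\Lambda}$. Since $\log3/\log2$ is irrational, we can choose $c=2^u3^v$ with $0\le v\le O(1)$, and then $l'\ll H$. By Lemma~\ref{lem:aux},
\[
\m\bigl(B'^3\Pi_2(A'/B',z)\bigr)=5\m(B')+\m(\Pi_2(1,z))-2\m(A').
\]
Thus $T\omega_0\succeq2\m(A')\succeq\m(B)\succeq0$ for some $T\ll H$.

(b) Take $\delta=e^{-2\Lambda}$ and $c=2^uc'$, where $c'$ is a positive integer with $\log c'\ll k^2$. Then $l'\ll H+k^2$. By \eqref{eq:G2},
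\[
\m\bigl(B'^\Delta\cP(A'/B',z)\bigr)=\Delta\m(B')+\m(\cP(1,z))+K\bigl(2\m(B)-u\log2-\log c'\bigr).
\]
Exchanging $A'$ and $B'$ gives the corresponding formula with the opposite sign before $K$. Now apply (a) to $A'$, to the constants $2^{l'}c$ and $c'$, and to $\cP(1,z)$.
\end{proof}

\section{Some general integrals}\label{sec:integrals}

\subsection{The integral $I(F)$}

We use coordinates $(x_1,\dots,x_d,y)$ on $\T^{d+1}$, with $x_j=e^{i\theta_j}$. Integrals over tori are taken with respect to the Haar probability measure. Put
\[
h=\prod_{j=1}^d\frac{x_j-x_j^{-1}}{2i}=\prod_{j=1}^d\sin\theta_j,\qquad U=\{0\le\theta_1,\dots,\theta_d\le\pi\}\subset\T^{d+1}.
\]
Call a rational function $F(x,y)$ \emph{odd} if each substitution $x_j\mapsto1/x_j$ changes it into $1/F$, and \emph{even} if each leaves it unchanged. For odd $F$, the integral
\[
I(F)=\int_{\T^{d+1}}\sgn(h)\log|F|
\]
is the mean of $\log|F|$ on $U$.

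For an integer $J\ge1$, the function
\[
n_J=\prod_{j=0}^J\frac{1+2^jh+4^jh^2}{1-2^jh+4^jh^2}
\]
is odd and positive, and has size $\ll J^2$. The logarithm of its $j$th factor is $2\operatorname{artanh}(v/(1+v^2))$ with $v=2^jh$. It follows that, for $|\arg h|\le1/10$ and $|h|\le2$,
\begin{equation}\label{eq:newman}
\tfrac12\min(2^J|h|,1)\le\log|n_J|\le2^{J+3}|h|,\qquad|\arg n_J|\le\log|n_J|.
\end{equation}
For the lower bound it suffices to keep either the last factor or a factor with $1/2\le|v|\le2$.

If $n_1=A/B$, then $\m(A-wB)=\m(B)+\frac12I(n_1)$. By Lemma~\ref{lem:closed}(a) we can fix an integer $0<T_0\ll1$ such that
\[
\omega:=I(n_1)+T_0\omega_0\succeq\omega_0 .
\]
Note that $\omega\ll1$. For a real number $a$, let $\|a\|$ be the least integer $T\ge0$ such that
\[
T\omega\pm(a-p\log2)\succeq0\quad\text{for some }p\in\Z,
\]
and put $\|a\|=\infty$ if there is none. This function is subadditive and $\|-a\|=\|a\|$. Lemma~\ref{lem:closed} gives bounds for it, and $\|I(n_1)\|\ll1$. Since $\omega\succeq\log2\succeq0$, any $c$ with $\|c\|<\infty$ satisfies $T\omega\succeq c$ for some $T\ll\|c\|+|c|$. Hence
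\begin{equation}\label{eq:sandwich}
c_++a\succeq0\ \text{ and }\ c_--a\succeq0\quad\Longrightarrow\quad\|a\|\ll\sum_\pm\bigl(\|c_\pm\|+|c_\pm|\bigr).
\end{equation}

\subsection{Selecting a branch of an algebraic function}\label{sec:branch}

A \emph{Nash function} on $\T$ is a complex-valued real-analytic function that is algebraic over $\Q(i)(x)$. We shall use finitely many of them, depending only on $b$. Let $\cA$ be the integral closure of $\Z[i][x^{\pm1}]$ in the field that they and their complex conjugates generate over $\Q(i)(x)$.

The complex points of the $\Z[i]$-algebra $\cA$ form a smooth curve. Let $\Gamma$ be the part above $\T$. Evaluation of Nash functions gives a section $\T\to\Gamma$. It extends holomorphically, so its image $\gamma$ is open and closed in $\Gamma$. Complex conjugation of functions is an involution of $\cA$, and the induced involution of $\Gamma$ fixes $\gamma$ pointwise.

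Our Nash functions have no poles on $\gamma$, so their ideal of common denominators has no zero there. Summing $a\bar a$ over its generators gives a common denominator $a_0\in\cA$ that is positive on $\gamma$.

The ring $\cA[1/2]$ is dense in $C(\Gamma)$. Indeed, one can interpolate on each finite fibre and glue by a partition of unity on $\T$, approximated by trigonometric polynomials. Hence $\cA[1/2]$ has an element that is real on $\gamma$ and within $1/100$ of the indicator function of $\gamma$.

Let $\cA_d$ be the $d$th tensor power of $\cA$ over $\Z[i]$, with at most two further Laurent variables adjoined. Let $\gamma_d\subset\Gamma_d$ be the corresponding products, which lie above a torus. The number of sheets is $\ll1$, and the norm $\mathrm N$ maps $\cA_d$ to polynomials. Apply $v\mapsto3v^2-2v^3$ to the above element $d$ times, and multiply over the $d$ factors. We obtain $\fe\in\cA_d[1/2]$, real on $\gamma_d$ and within $1/20$ of the indicator function of $\gamma_d$.

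Say that $a\in\cA_d$ has \emph{complexity} at most $H$ if it is an expression over $\Z[i]$, of degree at most $H$ and with coefficients at most $e^H$, in fixed generators of the factors and the Laurent variables. Then $|a|\le e^T$ on $\Gamma_d$ with $T\ll H$, and the exponents of $\mathrm Na$ are $\ll H$. The element $\fe$ is the quotient of an element of complexity $\ll1$ by $2^l$, with $l\ll1$.

\begin{lem}\label{lem:select}
Let $\Gamma'$ be $\gamma_d$ or its complement in $\Gamma_d$. Suppose that $a$ has complexity at most $H$ and that $|a|\ge e^{-H}$ on $\Gamma'$. There is a rational function $R$ of size $\ll H$, with one more variable $w$, such that the mean of $\log|R|$ over $w\in\T$ is the sum of $\log|a|$ over the fibre of $\Gamma'$.
\end{lem}

\begin{proof}
Let $\alpha$ be $3\fe$ or $3(1-\fe)$, respectively. For a suitable $T\ll H$, both $|\alpha^T|$ and $|\alpha^Ta|$ are at least $2$ on $\Gamma'$ and at most $1/2$ elsewhere. By Jensen's formula we can take
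\[
R=\mathrm N\bigl(2^{lT}(\alpha^Ta-w)\bigr)\big/\mathrm N\bigl(2^{lT}(\alpha^T-w)\bigr).\qedhere
\]
\end{proof}

We need two complements. First, the estimate for $\fe$ persists, with $1/15$ in place of $1/20$, above a tube $\bigl|\log|x_j|\bigr|\le\rho$ when $\rho$ is below a fixed constant. If the lower bound for $|a|$ holds above this tube, then the bounds for the numerator and denominator of $R$ hold on it too.

Second, we may allow coefficients in $\Z[i][\sqrt f]$ at the cost of a factor $\log2f$ in the size. Adjoin $v$ with $v^2=f$, and let $\gamma_d$ be the sheet on which $v=\sqrt f$. Then multiply $\fe$ by $(1+cv)/2$, where $c\in\Z[1/2]$ has denominator $O(\sqrt f)$ and $|c\sqrt f-1|<1/100$.

\subsection{Fractions of $I(F)$}

\begin{lem}\label{lem:fold}
Let $G(x,y)$ be a positive rational function and let $g=n_J^D$, both of size at most $H$. Suppose that $|\log G|\le\frac D2\min(2^J\sqrt h,1)$ on $U$. Then the mean $\mu$ of $\log G$ on $U$ satisfies
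\[
\|b^{-d}\mu\|\ll H+\|I(g)\|.
\]
\end{lem}

\begin{proof}
The map $\vartheta(\theta)=\pi/2-2\arctan(\cos\theta)$ folds the circle onto $[0,\pi]$. Its derivative has the sign of $\sin\theta$ and absolute value at most $2$. Also $\sin\vartheta\le\sin^2\theta$, and $e^{i\vartheta}$ is a rational function of $e^{i\theta}$. Apply $\vartheta$ to each $\theta_j$. By \eqref{eq:newman} we have $|\log G\circ\vartheta|\le|\log g|$ on the torus.

For $\epsilon\in\{\pm1\}^d$, let $u_\epsilon$ be the diffeomorphism $\theta_j\mapsto\theta_j+\epsilon_j\vartheta(\theta_j)/2b$, and put
\[
E_\epsilon=\bigl(g\cdot(G\circ\vartheta)^{\pm\epsilon_1\cdots\epsilon_d}\bigr)\circ u_\epsilon^{-1},
\]
with the same sign $\pm$ for all $\epsilon$. Changing variables and expanding the Jacobians gives
\begin{align*}
\sum_\epsilon\int|\log E_\epsilon|
&=\sum_\epsilon\int\sgn(h)\bigl(\log g\pm\epsilon_1\cdots\epsilon_d\log G\circ\vartheta\bigr)\prod_j\Bigl(1+\frac{\epsilon_j\vartheta'(\theta_j)}{2b}\Bigr)\\
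&=2^dI(g)\pm b^{-d}\mu .
\end{align*}
By \eqref{eq:sandwich}, it is enough to show that $\int|\log E_\epsilon|+T\omega_0\succeq0$ for some $T\ll H$.

The exponential coordinates of $u_\epsilon^{-1}$ and of $\vartheta\circ u_\epsilon^{-1}$ are Nash functions of one variable. Clearing denominators with $a_0$, we write $E_\epsilon=A/B$. Here $A,B\in\cA_d$ have complexity $\ll H$, and on $\gamma_d$ they are positive with logarithms $\ll H$.

Put $Q=(3(1-\fe))^{T'}$, with $T'\ll H$ so large that $Q^2<4AB$ on $\gamma_d$ and $|Q|>1+|A|+|B|$ elsewhere. On $\gamma_d$ the quadratic $A+Qz+Bz^2$ has complex conjugate roots, so its Mahler measure is $\log\max(A,B)$. Therefore
\[
2\m\bigl(\mathrm N(A+Qz+Bz^2)\bigr)=\int|\log E_\epsilon|+\int_{\gamma_d}\log AB+2\int_{(\Gamma_d\setminus\gamma_d)\times\T}\log|A+Qz+Bz^2| .
\]
The norm becomes a polynomial after multiplication by $2^l$ with $l\ll H$. By Lemma~\ref{lem:select}, the last two integrals are Mahler measures of rational functions of size $\ll H$ in at most $d+3$ variables. Lemma~\ref{lem:closed}(a) finishes the proof.
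\end{proof}

\begin{prop}\label{prop:linear}
\textup{(a)} For all $D,J\ge1$ we have $\|I(n_J^D)\|\ll(D+J)J^2$.

\textup{(b)} Let $F$ be odd and positive, of size at most $H$, with $|\log F|\le H\min(2^J|h|,1)$. Then $\|b^{-d}I(F)\|\ll(H+J)J^2$.
\end{prop}

\begin{proof}
(a) Put $F=n_J^D$, $J_1=J+4+\lceil\log_2D\rceil$ and $n=n_{2J_1}^{2J_1}$. The function $\phi=(nF^2+1)/(nF+F)$ is even and positive, of size $\ll(D+J)J^2$. On $U$, the quotient $G=F/\phi$ satisfies
\[
0\le G-1=\frac{F-1/F}{nF+1/F}\le\frac{\min(1,2^{J_1}h)}n\le\sqrt h .
\]
The last step is clear if $h\le4^{-J_1}$, and otherwise follows from $n\ge e^{J_1}$. Now $I(F)$ is $\m(\phi)$ plus the mean of $\log G$ on $U$. Apply Lemma~\ref{lem:closed}(a) to the first term, and Lemma~\ref{lem:fold} with $g=n_1^2$ to the second.

(b) Apply Lemma~\ref{lem:fold} with $G=F$ and $g=n_J^{2H}$, and then use (a).
\end{proof}

\subsection{The integral $I_M(F)$}

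When $d=1$ we shall need to move the circle slightly. Put $\beta(x)=(100x+i)/(100+ix)$. For an integer $M$ above a large absolute constant, let
\[
\xi_M(x)=x^M\beta(x),\qquad\cC_M=\{|\xi_M|=1\}.
\]
Near the unit circle, $\cC_M$ is a Jordan curve through $\pm1$ on which $\log|x|\asymp-\sin(\arg x)/M$. Since $\xi_M$ has degree $M+1$, there is no other component. We give $\cC_M$ the measure $d\arg\xi_M/2\pi$. The map $x\mapsto1/x$ preserves this measure and exchanges the upper and lower arcs. On the upper arc, $h$ lies in the range of \eqref{eq:newman}. Let $V$ be the product of the upper arc with the circle $|y|=1$, and for odd $F$ put
\[
I_M(F)=2\int_V\log|F| .
\]

A polynomial $B$ has \emph{$M$-size} at most $H$ if its exponents are at most $MH$ in $x$ and at most $H$ in the other variables, in absolute value, and $\bigl|\log|B|\bigr|\le H$ on the product of $\cC_M$ with the torus in the other variables. The notion extends to quotients as before.

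The equation $\xi_M(x)=z$ has extreme coefficients $100$ and $-100z$. So whenever the exponents of $x$ in $B\ne0$ are at most $MH$, the product $B^\sharp=100^{2MH}\prod_{\xi_M(x)=z}B$ is a polynomial, and
\begin{equation}\label{eq:sharp}
\m(B^\sharp)=2MH\log100+\int\log|B| .
\end{equation}
If $B$ has $M$-size at most $H$, then $B^\sharp$ has size $\ll MH$.

We also allow $M=1$, now with any $d$. In that case $V=\{h>0\}\subset\T^{d+1}$, $I_1=I$, $M$-size means size, and \eqref{eq:sharp} is not needed. In both cases
\begin{equation}\label{eq:selector}
\|I_M(n_J^D)\|\ll M(D+J)J^2\qquad\text{if }M=1\text{ or }J^2\ll M .
\end{equation}
For $M=1$ this is Proposition~\ref{prop:linear}(a). For $M>1$, write $d\log\xi_M=M\,d\log x+d\log\beta$, and move the path to the upper arcs of $|x|=1$ and $|\beta|=1$ respectively. This stays within the range of \eqref{eq:newman}, so
\[
I_M(n_J^D)=M\,I(n_J^D)+\tfrac12I\bigl(|n_J\circ\beta^{-1}|^{2D}\bigr).
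\]
By Proposition~\ref{prop:linear}(b), the last term contributes $\ll DJ^4$.

\subsection{Large multiples of the integrals}

We say that an odd function $F$ has \emph{type} $(H,J)$ if it has $M$-size at most $H$, if $J\ge\log H$, and if
\[
\log\bigl(1+|F^{\pm1}-1|\bigr)\le\eta:=H\min(2^J|h|,1)\quad\text{on }V.
\]
For positive $F$ it suffices that $|\log F|\le\eta$. If $F$ has type $(H,J)$, then $F^N$ has type $(NH,J+\lceil\log N\rceil)$. The next estimate is the main one: the multiple has order $k^4$, while $H$ is multiplied only by $k^2$.

\begin{prop}\label{prop:amplify}
Let $F$ have type $(H,J)$ and let $k\ge1$. If $M>1$, assume that $J+k^2\le\sqrt M$. Then
\[
\|2K\,I_M(F)\|\ll Mk^2S,\qquad\text{where }S=HJ^2+(J+k^2)^3 .
\]
\end{prop}

\begin{proof}
Put $J'=3J+8\Lambda$, $n=n_{J'}^{8\Lambda}$ and $g=n_J^{4H}n$. By \eqref{eq:newman}, on $V$ we have $|g|\ge e^{2\eta}|n|$ and $|\arg g|\le\log|g|$. Hence
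\[
|g+F^{\pm1}|\ge|g+1|-|g|^{1/2}+1\ge|g|/2 .
\]
For the second inequality, use $|g+1|\ge|g|$ if $\log|g|\le3/2$, and $|g+1|\ge|g|-1$ otherwise. Together with the symmetry between $V$ and its complement, this shows that
\[
\phi=\frac{gF+1}{g+F}\qquad\text{and}\qquad G=\frac F\phi=\frac{g+F}{g+1/F}
\]
have $M$-size $\ll S$. The function $\phi$ is even. On $V$,
\begin{equation}\label{eq:near}
|G^{\pm1}-1|\le4\min(\eta,1)/|n|\le e^{-2\Lambda},
\end{equation}
because $|n|\ge e^{4\Lambda}$ if $2^{J'}|h|\ge1$, and $\eta\le2^{-8\Lambda}$ otherwise.

The substitution $x_1\mapsto1/x_1$ changes $G$ into $G/F^2$. So $\log(1+|G^{\pm1}-1|)\le6\eta$ both on $V$ and off it. Distinguishing the same two cases, we find that everywhere
\[
\log\bigl(1+e^\Lambda|G^{\pm1}-1|\bigr)\le6\eta+\log\bigl(1+e^\Lambda\min(6\eta,1)\bigr)\le3\bigl|\log|g|\bigr| .
\]
By \eqref{eq:G1}, \eqref{eq:G2} and \eqref{eq:near}, each of the two functions
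\[
Y=g^{6\Delta}\,\cG(G^{\pm1},z),\qquad z\in\T^4,
\]
therefore satisfies $|Y|\ge1$ above $V$ and $|Y|\le1$ above its complement.

Since $\cG$ is a polynomial of degree at most $\Delta$ in its first argument, we can write $Y=Y_1/Y_0$, where $Y_0$ has $d+5$ variables and $M$-size $\ll k^2S$. The exponents of $x$ in $Y_1$ are $\ll Mk^2S$. Jensen's formula in a new variable $w$, together with \eqref{eq:G2}, gives
\[
\int\log|Y_1-wY_0|=\int\log|Y_0|+3\Delta\,I_M(g)\pm K\int_V\log|G| .
\]
The left side lies in $\LL$, after adding a multiple $\ll Mk^2S$ of $\log100$ if $M>1$. We apply \eqref{eq:sandwich}, using \eqref{eq:sharp} and Lemma~\ref{lem:closed}(a) for $Y_0$ and for the constant $100$, and \eqref{eq:selector} for $g$. The result is
\[
\Bigl\|K\int_V\log|G|\Bigr\|\ll Mk^2S .
\]
Finally, as $\phi$ is even,
\[
2K\,I_M(F)=4K\int_V\log|G|+2K\int\log|\phi| .
\]
The last integral is the Mahler measure of a rational function of size $\ll MS$ in $d+1$ variables. Lemma~\ref{lem:closed}(b) applies to it.
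\end{proof}

\begin{prop}\label{prop:criterion}
There is a constant $C$, depending only on $r$, such that every real number $a$ with $a\ge C^d\|a\|$ belongs to $\LL$.
\end{prop}

\begin{proof}
Let $k\ge2$ and $N=2Kk^8$. Apply Proposition~\ref{prop:amplify} with $M=1$ to $n_1^{k^8}$, and Lemma~\ref{lem:closed}(b) to $(6\,\Pi_2(1,z))^{T_0k^8}$. We get $\|N\omega\|\ll k^{10}\log^3k$, whereas $N\ge k^{12}/2$. So $T:=\|N\omega\|<N$ for some $k\ll1$. By the definition of $T$, there is an integer $p$ with
\[
p\log2\succeq(N-T)\omega\succeq\omega,\qquad p\log2\le2N\omega\ll1 .
\]
Now let $p'$ be an integer that realizes $\|a\|$. Then $a\succeq(p'-p\|a\|)\log2$ and $p'\log2\ge a-\|a\|\omega$. For $C$ large, the hypothesis gives $p'\ge p\|a\|$.
\end{proof}

\section{Computing the Mahler measure}\label{sec:compute}

Let $\chi$ have conductor $f$, and put $\lambda=\log2f$. The condition $L(\chi,-d)=0$ means that $\chi(-1)=(-1)^d$. By the functional equation, the number to be realized is
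\begin{equation}\label{eq:target}
t=\frac r2\,|L'(\chi,-d)|=\frac{r\,Z}{4(2\pi)^d}\,L(\chi,d+1),\qquad Z=d!\,f^{d+1/2}.
\end{equation}
In particular $Z\ll t$.

\subsection{Expressing the $L$-values as integrals}

For $f>1$, let $\tau$ be the Gauss sum of $\chi$ and put
\[
W(X)=\prod_{a\bmod f}\bigl(1-e^{2\pi ia/f}X\bigr)^{-\chi(a)},\qquad\log W(X)=\tau\sum_{l\ge1}\frac{\chi(l)}lX^l\quad(|X|<1).
\]
Write $W=W_1/W_0$, separating the factors according to the sign of $\chi(a)$. The coefficients of $W_0$ and $W_1$ are integers of $\Q(\tau)$, so those of $2W_0$ and $2W_1$ lie in $\Z[i][\sqrt f]$. For $f=1$ we use $W=1+X+X^2$ instead. In all cases the zeros and poles of $W$ are roots of unity different from $\pm1$.

To avoid these points we move into the disc. Let $\sigma(x)=1+\varepsilon(x-1/x)^2$, with $\varepsilon>0$ a small fixed rational number. Let $v(x)$ be the solution of $v\sigma(v)=x$ that is close to $x\in\T$. It is $C^1$-close to $x$ and fixes $\pm1$. Hence the Nash functions
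\[
X_1(x)=x\,\sigma(x)^2,\qquad X_2(x)=x\,\sigma(v(x))
\]
fix $\pm1$ and satisfy $|X_1|,|X_2|\le1-\varepsilon\sin^2\theta$. For $X=v\sigma(v)^2$ we have $d\log X=2\,d\log(v\sigma(v))-d\log v$. Cauchy's theorem then gives
\[
\int_0^\pi(2X_2^l-X_1^l)\,d\theta=\int_0^\pi e^{il\theta}\,d\theta\qquad(l\ge1),
\]
and likewise on $[\pi,2\pi]$. Put $c_1=-1$, $c_2=2$ and
\[
\psi(x)=\sum_{\iota\in\{1,2\}^d}c_{\iota_1}\cdots c_{\iota_d}\log\bigl|W\bigl(X_{\iota_1}(x_1)\cdots X_{\iota_d}(x_d)\bigr)\bigr| .
\]
If one of the products has modulus at least $1-\delta$, then it lies within $O(d\sqrt\delta)$ of $\pm1$. Its distance from the zeros and poles of $W$ is therefore $\gg f^{-2}$. This remains true on a tube of width $\rho\gg f^{-2}$.

The mean of $\sgn(\sin\theta)e^{il\theta}$ is $2i/\pi l$ for odd $l$ and $0$ for even $l$. Since $\tau i^d=\pm\sqrt f$, termwise integration, justified by Abel summation, gives
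\begin{equation}\label{eq:Sigma}
\Sigma:=\int_{\T^d}\sgn(h)\,\psi=\pm\frac{q_0\sqrt f}{2\pi^d}\,L(\chi,d+1).
\end{equation}
Here $q_0=2^{d+1}-\chi(2)$ if $f>1$, and $q_0=(2^{d+1}-1)(1-3^{-d})$ if $f=1$.

We apply Lemma~\ref{lem:select}, with both of its complements, to the numerator and denominator of each term of $\psi$. After clearing denominators, their complexities and the logarithms of their moduli are $\ll f\lambda$. We obtain a rational function $R(x,y)$ of size $\ll f\lambda^2$ such that $\log|R|$ has mean $\psi(x)$ over $y\in\T$, and $\log|R|\ll f\lambda^2$ on the tube.

Let $q\ll1$ be the odd part of the numerator of $q_0$, and define
\[
F(x,y)=\prod_{\epsilon\in\{\pm1\}^d}\bigl|R(x_1^{q\epsilon_1},x_2^{\epsilon_2},\dots,x_d^{\epsilon_d},y)\bigr|^{2\epsilon_1\cdots\epsilon_d}.
\]
This function is odd and positive. Cauchy's estimates for the mixed derivative of $\log|R|$ in $\theta_1,\dots,\theta_d$ give $\log F\ll f^{2d+1}\lambda^2|h|$. So $|\log F|\le H\min(2^J|h|,1)$, and $F$ has type $(H,J)$ for $M=1$, with
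\[
H\ll f\lambda^2,\qquad J\ll\lambda .
\]
Since $q$ is odd, replacing $x_1$ by $x_1^q$ divides an integral against $\sgn(\sin\theta_1)$ by $q$. Thus $I(F)=2^{d+1}\Sigma/q$.

The power of $2$ in $q_0$ is at most $4^d$. Replacing $F$ by $1/F$ if necessary, we deduce from \eqref{eq:target} and \eqref{eq:Sigma} that
\begin{equation}\label{eq:multiple}
t=N\,I(F),\qquad N=\frac{r\,q\,d!\,f^d}{4^{d+1}q_0}\in b^{-d}\Z,\qquad N\ll Z/\sqrt f .
\end{equation}
Proposition~\ref{prop:linear}(b) gives
\begin{equation}\label{eq:fraction}
\|b^{-d}I(F)\|\ll f\lambda^4 .
\end{equation}

\subsection{The case $d\ge2$}\label{sec:high}

For $k\ge2$, write $N=2KN'+N''$, where $N'\ge0$ is an integer and $0\le N''<2K$. Apply Proposition~\ref{prop:amplify} to $F^{N'}$, and \eqref{eq:fraction} to the remainder. Since $\log(N'+1)\ll\lambda$, we obtain
\[
\|t\|\ll\lambda^4\Bigl(\frac{Z\sqrt f}{k^2}+k^8+k^4f\Bigr).
\]
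For $d\ge2$ we have $\sqrt f\le Z^{1/5}$. The choice $k=\lceil2Z^{1/9}\rceil$ then gives
\begin{equation}\label{eq:high}
\|t\|\ll\lambda^4Z^{44/45}.
\end{equation}

\subsection{The case $d=1$}

Here the preceding estimate is too weak, and we use the curves $\cC_M$, on which $W$ is smaller. We may assume that $f$ is large. Put $M=\lceil\sqrt f\rceil$, and let $\Omega$ be the set of points within $f^{-3}$ of some $\cC_{M'}$ with $M\le M'\le2M$. We claim that
\begin{equation}\label{eq:Wbound}
\log|W_0|,\ \log|W_1|\ll\sqrt f\,\lambda\quad\text{on }\Omega .
\end{equation}
For $|x|\le1-f^{-4}$, this bound holds for $\log|W|$ by its power series. It also holds for $\log|W_0W_1|$, because the cyclotomic polynomial $W_0W_1$ is a product of at most $2\sqrt f$ factors $(1-x^l)^{\pm1}$. For $1/|x|\le1-f^{-4}$, use reflection in the unit circle and $f\log|x|\ll\sqrt f$. The remaining points of $\Omega$ lie within $O(f^{-5/2})$ of $\pm1$, where $W_j'/W_j\ll f^2$. This proves the claim.

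Now repeat the proof of Lemma~\ref{lem:select} with $a=2W_1$ and $a=2W_0$, adjoining only $\sqrt f$ and no Nash functions. Changing the sign of $\sqrt f$ exchanges $W_0$ and $W_1$. So by \eqref{eq:Wbound} the exponent $T\ll\sqrt f\lambda$ suffices above $\Omega$. We obtain $R_1(x,y)$ such that $\log|R_1|$ has mean $\log|W(x)|$ over $y\in\T$ for $x\in\Omega$. Its numerator and denominator have exponents $\ll f$ in $x$ and $\ll1$ in $y$, and the logarithms of their moduli are $\ll\sqrt f\lambda^2$ on $\Omega\times\T$.

The function $F_1=R_1(x,y)/R_1(1/x,y)$ is odd and equals $1$ at $x=\pm1$. Apply the Borel--Carath\'eodory inequality to $\log F_1$ on the discs of radius $f^{-3}$ about these points. It shows that $F_1$ has type $(H_1,J_1)$ for each $M'$, with
\[
H_1\ll\sqrt f\,\lambda^2,\qquad J_1\ll\lambda .
\]
As $\chi$ is odd, we have $|W(1/x)|=1/|W(x)|$. Therefore
\[
I_{M'}(F_1)=4\operatorname{Re}\frac1{2\pi i}\int_1^{-1}\log W(x)\Bigl(M'\frac{dx}x+\frac{d\beta}\beta\Bigr),
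\]
along any path through the upper half of the unit disc. Integrating the power series, we find $I_{M'}(F_1)-I_M(F_1)=2(M'-M)\Sigma$. Apply Proposition~\ref{prop:amplify} to $F_1^{N'}$ on both curves. For integers $0\le N'\le f$, $0\le M''\le M$ and $1\le k\le2f^{1/20}$, it gives
\begin{equation}\label{eq:two}
\|4KN'M''\Sigma\|\ll\lambda^4k^2\sqrt f\,\bigl(N'\sqrt f+k^6\bigr).
\end{equation}

Write $t=4N_0|\Sigma|$, so that $N_0\ll f$. Take $k=\lceil f^{1/20}\rceil$ and write
\[
\lfloor N_0\rfloor=KN'M+N''M+M'',\qquad0\le N''<K,\quad0\le M''<M .
\]
Use \eqref{eq:two} for the first term, and its case $k=1$ for the other two. Since $4\Sigma=\pm qI(F)$, the difference $t-4\lfloor N_0\rfloor|\Sigma|$ is a bounded integer multiple of $b^{-1}I(F)$, and \eqref{eq:fraction} applies to it. Altogether,
\begin{equation}\label{eq:low}
\|t\|\ll\lambda^4\Bigl(\frac{f^{3/2}}{k^2}+k^8\sqrt f+k^4f\Bigr)\ll\lambda^4f^{7/5}=\lambda^4Z^{14/15}.
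\end{equation}

\subsection{The final Mahler measure}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Exclude the finitely many pairs with $d=1$ and $f$ small. By \eqref{eq:target}, \eqref{eq:high} and \eqref{eq:low}, there is a constant $C_1$ depending only on $r$ such that
\[
\|t\|\le C_1^d\,\lambda^4Z^{-1/45}\,t .
\]
As $Z=d!f^{d+1/2}$, the inequality $(CC_1)^d\lambda^4\le Z^{1/45}$ fails for only finitely many $(f,d)$. For all other pairs, Proposition~\ref{prop:criterion} gives $t\in\LL$. Hence $2t=r|L'(\chi,-d)|$ is the Mahler measure of an element of $\Z[x_1,\dots,x_{d+7}]$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(a) Take $r=1$. If $(\chi,d)$ is not exceptional, use $P^A$. For each of the finitely many exceptional pairs, apply the decomposition of Section~\ref{sec:high} to $At=AN\,I(F)$, with $k=\lceil2A^{1/9}\rceil$. It gives $\|At\|=O(A^{8/9}\log^3A)$ as $A\to\infty$. So $At\in\LL$ for all large $A$, by Proposition~\ref{prop:criterion}.

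(b) By Humbert's formula, the volume for discriminant $-f$ is $f^{3/2}L(\chi_{-f},2)/24=\frac\pi6L'(\chi_{-f},-1)$. Take $r=1/6$ and $d=1$.
\end{proof}

\section{Conclusion}

The rational factors in known formulae for Mahler measures depend on the polynomials chosen. Theorem~\ref{thm:main} shows that the $L$-values themselves impose no restriction: any fixed positive factor occurs for almost all of them. Some exceptions are to be expected. For example, $|\zeta'(-2)|=0.0304\ldots$ is smaller than the least known positive Mahler measure of an integer polynomial, which is Lehmer's $0.1623\ldots$. We have not computed the exceptional set, and our polynomials are too large to display.

Our construction uses six more variables than the $d+1$ in Chinburg's question. It therefore does not recover the dimension obtained in \cite{GT2}, nor does it settle the case of two variables. It would be interesting to know whether Theorem~\ref{thm:main} holds in $d+1$ variables. Propositions~\ref{prop:linear}, \ref{prop:amplify} and \ref{prop:criterion} do not involve characters, and they apply to any number that is a sufficiently large multiple of an integral $I(F)$ of controlled type. One may ask whether they also give exact formulae for $|L'(E,-d)|$ when $E$ is a fixed elliptic curve and $d$ is large.

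\end{document}
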